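\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\op#1{\ensuremath{\mathtt{#1}}}
\def\access{\op{access}}
\def\rank{\op{rank}}
\def\select{\op{select}}
\def\ins{\op{insert}}
\def\del{\op{delete}}
\def\summ{\op{sum}}
\def\search{\op{search}}
\def\update{\op{update}}
\def\settle{\op{settle}}
\def\divideop{\op{divide}}
\def\estimate{\op{estimate}}
\def\open{\op{open}}
\def\wt{\mathrm{wt}}
\def\Ex{\mathbb{E}}

\begin{document}

\title{Succinct Dynamic Strings:\\ Insertions Are Cheaper than Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A string of length $n$ can be kept in compressed form so that $\access$, $\rank$, $\select$, $\ins$ and $\del$ all take $O(\lg n/\lg\lg n)$ time. This is usually called optimal, but the matching lower bound concerns only the queries. We show that the updates behave differently from the queries, and from each other. For any alphabet size $\sigma\le n$ and any constant $\epsilon>0$, we represent the string in $nH_0+o(n\lg\sigma)+O(\sigma\lg n)$ bits, keep the optimal query time, and support insertions in $O(\lg^{1/2+\epsilon}n)$ time. A deletion is equally fast if the caller names the character being deleted. The time bounds are expected and amortized. We then prove that the condition on deletions cannot be dropped. In the cell-probe model, if deletions are specified by position alone, then updates to a bit vector require $\Omega(\lg n/\lg\lg n)$ amortized time, even if $\rank$ may take $n^{1-\epsilon}$ time. We also obtain $O(\lg^{1/2+\epsilon}n)$-time insertions and deletions for the classical list representation problem.
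\end{abstract}

\section{Introduction}

Succinct data structures store their input in nearly the minimum number of bits and answer queries without decompressing it. Many of them, including compressed text indexes and representations of trees, graphs and binary relations, rest on one primitive. This is a string $S[1..n]$ over an alphabet of size $\sigma$ with three queries:
\begin{itemize}
\item $\access(S,i)$, which reports $S[i]$;
\item $\rank_\alpha(S,i)$, which counts the copies of the character $\alpha$ in $S[1..i]$;
\item $\select_\alpha(S,r)$, which reports where the $r$th copy of $\alpha$ is.
\end{itemize}
When the data change, two updates are needed as well:
\begin{itemize}
\item $\ins_\alpha(S,i)$, which places a new $\alpha$ at position $i$;
\item $\del(S,i)$, which removes the character at position $i$.
\end{itemize}

He and Munro~\cite{hm10}, and independently Navarro and Sadakane~\cite{ns14}, supported all five operations in $O(\lg n/\lg\lg n)$ time and $nH_0+o(n\lg\sigma)$ bits over alphabets of polylogarithmic size.\footnote{We write $\lg$ for $\log_2$. If $\alpha$ occurs $n_\alpha$ times in $S$, then $nH_0=\sum_\alpha n_\alpha\lg(n/n_\alpha)$.} Navarro and Nekrich~\cite{nn14} reached the same time for all alphabets. These results match the lower bound of Fredman and Saks~\cite{fs89}, and the running time of dynamic strings has been regarded as settled since. That bound, however, says that \emph{queries} need $\Omega(\lg n/\lg\lg n)$ time when updates take polylogarithmic time. It does not say what the updates must cost.

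In this paper, we show that the answer depends on the update. To state it we need one more operation, which is available whenever the caller knows what it is removing:
\begin{itemize}
\item $\del_\alpha(S,i)$, the \emph{informed deletion}, which removes $S[i]$ under the promise that $S[i]=\alpha$.
\end{itemize}
Insertions and informed deletions turn out to be almost quadratically faster than in previous structures, while ordinary deletions provably cannot join them.

\subsection{Related Work}

Dietz~\cite{d89} solved the list representation problem, in which items are inserted, deleted and accessed by position, in $O(\lg n/\lg\lg n)$ amortized time. The compressed strings of M\"akinen and Navarro~\cite{mn08} and of Gonz\'alez and Navarro~\cite{gn09} led to the results cited above. Munro and Nekrich~\cite{mn15} added high-order compression. More recent work on dynamic $\rank$ and $\select$ has concentrated on reducing the redundancy~\cite{llyz23,klz25,dom26}. Gupta et al.~\cite{ghsv07} and Navarro~\cite{n24} obtained faster queries at the price of slower updates. To our knowledge, no previous structure with polylogarithmic query time inserts by position in $o(\lg n/\lg\lg n)$ time, even for bit vectors and even without compression.

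The closest earlier work is by Chan and P\u{a}tra\c{s}cu~\cite{cp10}. For partial sums with unit updates, they achieved $O(\lg^{1/2+\epsilon}n)$ amortized update time with optimal query time, using a buffer tree~\cite{a03} whose buffers are packed into machine words. Their updates name a fixed index, and its bits determine the route through the tree. In a string, the place that position $i$ refers to depends on all earlier updates, and finding it is a query, to which the bound of Fredman and Saks applies. A fast insertion must therefore finish without knowing exactly where it has inserted.

Our lower bound combines the time scales of the chronogram method~\cite{fs89}, the digit-reversal schedule of P\u{a}tra\c{s}cu and Demaine~\cite{pd06}, and cell sampling~\cite{ptw10,l12}. Larsen, Weinstein and Yu~\cite{lwy18} discuss why these tools are hard to apply to queries that return few bits, which is our situation. We get around this by planting the probed cells in the sample. Planting in a random set is also used to prove the spread lemma~\cite{mnsz22}.

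\subsection{Our Results}

We work in the word RAM model with word size $\Theta(\lg n)$. Our first result (Theorem~\ref{thm:main}) represents a string over any alphabet of size $\sigma\le n$ in $nH_0+o(n\lg\sigma)+O(\sigma\lg n)$ bits. It supports $\ins_\alpha$ and $\del_\alpha$ in $O(\lg^{1/2+\epsilon}n)$ time, and $\access$, $\rank$, $\select$ and $\del$ in $O(\lg n/\lg\lg n)$ time. The structure is randomized but never errs, and all its time bounds are expected and amortized.

Our second result (Theorem~\ref{thm:lower}) shows that $\ins$ and $\del$ cannot both take $o(\lg n/\lg\lg n)$ time, even if $\rank$ may take $n^{1-\epsilon}$ time. It holds for bit vectors, allows amortization and zero-error randomization, and places no limit on space. So the update time of He and Munro is optimal for the five standard operations, essentially however slow the queries are, and the ordinary deletion alone is responsible. Table~\ref{tab} in Appendix~\ref{app} compares our bounds with earlier ones.

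If only $\access$ is required, deletions need not be informed. This improves the update time of Dietz's structure, and gives a faster way to decode inversion tables (Section~\ref{sec:app}).

\section{Preliminaries}

\paragraph{Model.} Let $N$ be an upper bound on $n$ and $\sigma$, and let the word size be $\Theta(\lg N)$. The bounds quoted above are for $n=N^{\Omega(1)}$. The string is initially empty, and $O(N^\epsilon+\sigma)$ time is allowed for initialization. Time bounds are expected and amortized over a sequence of operations that is fixed in advance. Since the answers do not depend on our random choices, a caller who sees only the answers gains nothing by being adaptive. Space means allocated memory. ``With high probability'' means with probability $1-N^{-c}$, for any desired constant $c$, at any given moment.

\paragraph{Known Structures.} We use the following results.

\begin{lemma}[\cite{nn14}]\label{lem:nn}
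A string of length $m$ over an alphabet of size $\sigma$ can be stored in $mH_0+o(m\lg\sigma)+O(\sigma\lg m)$ bits and $O(1)$ words, with all five operations in $O(\lg m/\lg\lg m)$ amortized time.
\end{lemma}

\begin{lemma}\label{lem:tools}
Let $m=N^{O(1)}$.
\begin{enumerate}
\item[(a)] On $m$ sorted integers of $O(\lg N)$ bits, predecessors can be found in $O(\lg\lg N)$ time, with $O(m)$ words and $O(m)$ expected preprocessing time~\cite{w83}.
\item[(b)] A linked list of $m$ items can be kept in $O(m)$ words so that inserting next to a given item, deleting an item, and comparing two items take $O(1)$ time~\cite{ds87}.
\item[(c)] A linked list of $m$ items, each with at most one color, can be kept in $O(m)$ words so that inserting next to a given item, and finding the last item of a given color before a given item, take $(\lg\lg N)^{O(1)}$ expected amortized time~\cite{m06,k12}.
\item[(d)] If a permutation of $m$ elements can be evaluated in $O(1)$ time, then its inverse can be evaluated in $O(t)$ time with $O(m+(m/t)\lg m)$ more bits, which are computed in $O(m)$ time and the same space~\cite{mrrr12}.
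\end{enumerate}
\end{lemma}

We also use two elementary facts about entropy. Cutting a string into pieces does not increase the sum of the values $nH_0$ of the pieces. One insertion or deletion changes the terms $n_\alpha\lg(n/n_\alpha)$ by $O(\lg N)$ in total absolute value.

\paragraph{Parameters.} Fix a constant $0<\eta<1/8$ with $2\eta\le\epsilon$. Let $b=\lceil\eta\lg\lg N\rceil$, and let $h$ be the least multiple of $b$ that is at least $\lg^{1/2-\eta}N$. We set
\[
B=2^b,\quad F=2^h,\quad E=F\lceil\lg N\rceil,\quad s=F^3,
\]
\[
t_u=\lceil\lg^{1/2+2\eta}N\rceil,\qquad t_q=\lg N/\lg\lg N .
\]
Note that $F=N^{o(1)}$ exceeds every fixed power of $\lg N$, and that $t_u+h^2=O(t_q)$.

\section{Searchable Partial Sums with Delayed Answers}\label{sec:sums}

An update to a string needs a prefix sum to find its exact place. Computing this sum at once is too expensive. In this section we design partial sums that give an estimate at once and the exact value later. We treat short sequences first, and then use them as the nodes of a B-tree.

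\paragraph{Short Sequences.} Let $Q[0..F-1]$ be a sequence of nonnegative $O(\lg N)$-bit integers, and let $P(j)=\sum_{i<j}Q[i]$ for $0\le j\le F$. We support:
\begin{itemize}
\item $\summ(j)$, which returns $P(j)$, for $j<F$;
\item $\search(x)$, which returns the largest $j$ with $P(j)<x$, for $1\le x\le P(F)$;
\item $\update(j,\delta)$, which adds $\delta\in\{-1,1\}$ to $Q[j]$. Its \emph{answer} is the value of $P(j)$ at the time of the call, and may be delivered to the caller at any later time;
\item $\settle(j)$, which delivers all outstanding answers for the index $j$.
\end{itemize}
The packed buffers below follow~\cite{cp10}, and the shortening of large entries follows~\cite{rrr01,pd06}.

\begin{lemma}\label{lem:short}
Using $O(F)$ words and universal tables of $O(N^\epsilon)$ bits, $\update$ can be supported in $O(1)$ time and the other operations in $O(h/b)$ time. At most $F$ answers are outstanding, and those for one index are delivered in order. The structure also holds a \emph{snapshot} $P_0$ with $|P_0(j)-P(j)|\le F$ for all $j$, in which predecessors are found in $O(\lg\lg N)$ time. Building the structure, or delivering all outstanding answers, takes $O(F)$ time.
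\end{lemma}

\begin{proof}
We rebuild the structure after every $F$ updates. Let $Q_0$ and $P_0$ be the values at the last rebuilding, and let $\Delta(j)=P(j)-P_0(j)$. We store $Q$, $P_0$, and the structure of Lemma~\ref{lem:tools}(a) on $P_0$.

An update becomes a \emph{record} of $O(h)$ bits. It consists of $j$, $\delta$, a serial number below $F$, and a \emph{correction} that starts at $0$. An array maps serial numbers to callers. Records travel down a complete $B$-ary tree of height $h/b$ whose leaves are the indices. Let $\rho=\lfloor c\lg N/h\rfloor$ for a small constant $c>0$. Each internal node $z$ has a buffer, which holds fewer than $\rho$ records between operations, and counters $D_z[0..B-1]$. The counter $D_z[i]$ is the sum of $\delta$ over the records that have entered $z$ and are bound for a child before the $i$th.

When a record bound for the $i$th child enters $z$, we add $D_z[i]$ to its correction, adjust the counters, and append the record to the buffer. The counters occupy $O(Bh)=O(\sqrt{\lg N})$ bits. Hence, if $c$ is small enough, one table lookup lets up to $\rho$ records enter a node in order. Another lookup extracts from a buffer all records bound for a given child.

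A new record enters the root at once. When a buffer reaches $\rho$ records we empty it, passing its records to the $B$ children in $O(B)$ time. Each record is passed down $h/b$ times, so the cost of emptying buffers is $O(\frac hb\cdot\frac B\rho)=O(h^2B/\lg N)=O(1)$ per update.

Whenever we pass records to a child, we pass all buffered records bound for it, in order. Therefore records enter every node in chronological order. When a record reaches its leaf $j$, its correction is thus the sum of $\delta$ over the earlier records with smaller indices. This is the value $\Delta(j)$ had at the time of the call. We add $P_0(j)$ and deliver the answer. To deliver all answers, we empty the $O(F/B)$ buffers from the top down.

For $\settle(j)$ and $\summ(j)$, we walk from the root to $j$. At each node we extract the records bound for the next node of the path and let them enter it. This costs $O(1)$ per level, apart from emptying buffers and delivering answers, which are paid for by the updates. When we reach a node, every record bound for its subtree has entered it. So the counters along the path add up to $\Delta(j)$.

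For $\search$ we also store $C(j)=\sum_{i<j}\min(Q_0[i],4F)$. Each node keeps the values of $C$ at the first indices of its children, in $O(Bh)$ bits. Given $x$, let $j_0$ be the largest index below $F$ with $P_0(j_0)<x$. If $P_0(j_0)+F<x\le P_0(j_0+1)-F$, the result is $j_0$. Otherwise $|x-P_0(j^*)|\le F$ for some $j^*\in\{j_0,j_0+1\}$. Put $x'=C(j^*)+x-P_0(j^*)$. We claim that, for all $j$,
\[
P(j)<x\iff C(j)+\Delta(j)<x'.
\]
If no entry of $Q_0$ between $j$ and $j^*$ exceeds $4F$, then $P_0(j)-x=C(j)-x'$. Otherwise these two differences have the same sign and absolute value at least $3F$, and adding $\Delta(j)$ does not change that sign. This proves the claim.

We now descend from the root, passing records down as for $\summ$. At a node $z$ we know the value $d$ of $\Delta$ at its first index, and the value at the first index of its $i$th child is $d+D_z[i]$. By the claim, one lookup on $x'-d$, the counters and the stored values of $C$ finds the correct child. \qed
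\end{proof}

\paragraph{Long Sequences.} A \emph{weighted list} is a list of $m=N^{O(1)}$ elements, which are addressed by pointers. Each element $e$ has a nonnegative $O(\lg N)$-bit weight $\wt(e)$. Let $\summ(e)$ be the total weight before $e$, and let $\search(x)$ be the element $e$ with $\summ(e)<x\le\summ(e)+\wt(e)$. We call $x-\summ(e)$ the \emph{offset} of $x$ in $e$. The other operations are:
\begin{itemize}
\item $\update(e,\delta)$, which adds $\delta\in\{-1,1\}$ to $\wt(e)$ and issues a \emph{ticket}. At some time the ticket is \emph{completed} with the value that $\summ(e)$ had at the call;
\item $\settle(e)$, which completes all tickets of $e$;
\item $\divideop(e,y)$, which moves $y$ units of the weight of $e$ to a new element just before $e$;
\item $\estimate(x)$, which returns an element $e$ and an integer within $E$ of $x-\summ(e)$. If the offset $o$ of $x$ in $e^*=\search(x)$ satisfies $2E<o<\wt(e^*)-2E$, then $e=e^*$.
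\end{itemize}

\begin{lemma}\label{lem:list}
A weighted list can be built in $O(m)$ time and kept in $O(m)$ words, with $\update$, $\divideop$ and $\estimate$ in $O(t_u)$ time, and $\summ$, $\search$ and $\settle$ in $O(t_q)$ time. The tickets of one element are completed in order. At most $E$ tickets of one element, and $O(m)$ in all, are incomplete, and all of them can be completed in $O(m)$ time.
\end{lemma}

\begin{proof}
We group the elements into chunks of $F/2$ to $F$ consecutive elements, or into a single chunk if $m<F$. A chunk is a balanced binary tree with subtree sums. The chunks are the leaves of a B-tree whose nodes have $F/2$ to $F$ children, except that the root may have fewer. Each node stores the total weights of its children by Lemma~\ref{lem:short}, padded with zeros. The height is $O(\lg N/h)$, which we may assume is at most $\lg N$. There are $O(m/F)$ nodes, which gives the bounds on space and on incomplete tickets.

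The operations $\summ$, $\search$ and $\settle$ apply the operations of the same names along one path. They take $O(h+\frac{\lg N}h\cdot\frac hb)=O(t_q)$ time.

An $\update$ changes the chunk and calls $\update$ at every ancestor, in $O(h+\lg N/h)$ time. Its ticket starts with the weight before $e$ within the chunk. It adds the answers of the ancestors as they arrive, and is complete after the last one.

A $\divideop$ changes only one chunk, unless this chunk overflows. When a chunk or a node is split, we deliver all outstanding answers of that node and of its parent, and rebuild both in $O(F)$ time. This is $O(1)$ amortized time. Consequently, while a node owes an answer to a ticket of $e$, the element $e$ stays below the same child of that node. So $\settle(e)$ finds the answer, and later tickets of $e$ wait behind it.

For $\estimate(x)$ we descend using the snapshots. At each node we choose the last child $j$ with $P_0(j)<x$, or the first child if there is none, and subtract $P_0(j)$ from $x$. In the chunk we do the same with exact sums. The time is $O(h+\frac{\lg N}{h}\lg\lg N)=O(t_u)$. Each level adds an error of at most $F$, so the total error is at most $E$. If $x$ is more than $2E$ away from both ends of $e^*$, then it is more than $2E$ away from both ends of every subtree containing $e^*$, and every choice is correct. \qed
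\end{proof}

\section{Strings over Small Alphabets}\label{sec:small}

In this section we assume $\sigma\le F$. As in~\cite{gn09,hm10}, we cut the string into blocks and keep partial sums of their character counts. The new point is how an update is handled. It determines its block from an estimate, and waits there until its exact offset is known. We choose the block boundaries at random, so that the estimate almost always identifies the block.

\paragraph{Data Structures.} We surround $S$ with $3E$ copies of a dummy character on each side, and shift all positions accordingly. This costs $O(N^\epsilon)$ bits. Each character is \emph{marked} when it is inserted, independently and with probability $1/s$. Among the dummies only the very last one is marked. The marks cut $S$ into \emph{blocks}, each ending with a marked character. For a while we also retain blocks that have become empty.

The marks of the characters present at any given time are independent. Hence the probability that some block is then longer than $s^2$ is at most $Ne^{-\Omega(s)}$, which is smaller than every inverse polynomial in $N$. This event has a negligible effect on expected times, and we ignore it from now on.

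We keep the following structures.
\begin{itemize}
\item A weighted list $L$ with one element per block, whose weight is its length.
\item For each character $\alpha$, a weighted list $L_\alpha$ with one element per block, whose weight is the number of copies of $\alpha$ in it.
\item For each block, a \emph{stored string}, represented by Lemma~\ref{lem:nn}, and a queue of \emph{waiting} updates. Applying the queue to the stored string gives the true content of the block.
\end{itemize}
We use the same name for a block and for its elements in the lists. The weights always describe the true contents. Every waiting update holds an incomplete ticket of $L$, and is applied to the stored string as soon as this ticket is completed. Thus $\settle(e)$ on $L$ makes the stored string of $e$ equal to its true content. A stored string has at most $s^2+E$ characters, so an operation on it takes $O(h)$ time.

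Let $n_0$ be the length of $S$ when the lists were last built. After $n_0/2+s$ updates we complete all tickets, discard the empty blocks and rebuild the lists. By a Chernoff bound there are $O(n/s+\lg N)$ blocks with high probability. Rebuilding takes $O(\sigma)$ time per block, which is $O(1)$ per update.

\begin{lemma}\label{lem:smallspace}
With high probability, these structures occupy $nH_0+o(n\lg\sigma)+O(N^\epsilon)$ bits.
\end{lemma}

\begin{proof}
The lists and the queues take $O(\sigma(n/s+\lg N))$ words, which is $o(n)+O(N^\epsilon)$ bits. The concatenation of the stored strings differs from $S$ by the $O(n/s+\lg N)$ waiting updates. So the entropy terms of Lemma~\ref{lem:nn} add up to at most $nH_0+o(n)+O(N^\epsilon)$.

The terms $o(m\lg\sigma)$ of the stored strings of length $m\ge F$ add up to $o(n\lg\sigma)+O(N^\epsilon)$. The shorter stored strings, and the remaining terms of Lemma~\ref{lem:nn}, take $O(F\lg N)$ bits per block. Finally, each stored string lives in its own memory, made of pages of $\Theta(\lg^2N)$ bits. The page tables add an $O(1/\lg N)$ fraction to the space, and each block wastes $O(1)$ pages. \qed
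\end{proof}

\paragraph{Supporting $\access$, $\rank$ and $\select$.}

\begin{lemma}\label{lem:smallquery}
The three queries take $O(t_q)$ time.
\end{lemma}

\begin{proof}
For $\access(S,i)$ and $\rank_\alpha(S,i)$, we find the block $e$ and the offset of $i$ by $\search$ and $\summ$ on $L$. We settle $e$ and query its stored string. For $\rank$ we add $\summ(e)$ from $L_\alpha$.

For $\select_\alpha(S,r)$, we find the block $e$ and the offset $r'$ of $r$ in $L_\alpha$. We settle $e$ in $L$, select the $r'$th copy of $\alpha$ in its stored string, and add $\summ(e)$ from $L$.

The cost of applying a waiting update is charged to that update. \qed
\end{proof}

\paragraph{Supporting $\ins$ and $\del$.}

\begin{lemma}\label{lem:smallupdate}
The operations $\ins_\alpha$ and $\del_\alpha$ take $O(t_u)$ time, and $\del$ takes $O(t_q)$ time.
\end{lemma}

\begin{proof}
Consider $\ins_\alpha(S,i)$ or $\del_\alpha(S,i)$, and let $\delta$ be $1$ or $-1$, respectively. An inserted character goes into the block that currently contains $S[i]$. We call $\estimate(i)$ on $L$, which returns a block $e$ and an integer $\tilde o$.

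\emph{Fast case.} Suppose that $E<\tilde o<\wt(e)-E$, and that we are not inserting a marked character. Then $S[i]$ lies in $e$ and is not its last character, so the block boundaries do not change. We call $\update(e,\delta)$ on $L$ and on $L_\alpha$. We append the update, with $i$ and its ticket from $L$, to the queue of $e$.

When the ticket is completed with a value $p$, we apply the update at offset $i-p$ of the stored string. Tickets of $e$ are completed in order. So at that moment the stored string is what the true content was just before the update, and $i-p$ is the right offset. The total time is $O(t_u)$.

\emph{Slow case.} Otherwise we find the block $e$ and the offset exactly, settle $e$, and apply the update to its stored string, to $L$ and to $L_\alpha$. This takes $O(t_q)$ time. We ignore the tickets issued in this case.

If we have inserted a marked character, we create an empty block just before $e$, by calling $\divideop(e,0)$ on every list. We move into it the characters of $e$ up to and including the new one. If we have deleted a marked character, we find and settle the next nonempty block, and move the remaining characters of $e$ to its front. Moving one character consists of reading it, deleting it and inserting it, at known offsets of settled blocks, and updating the lists. This takes $O(t_u)$ time.

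It remains to bound the expected cost of the slow case. By the guarantee of $\estimate$, this case occurs only if the new character is marked or there is a mark within distance $2E$ of position $i$. The dummies keep $i$ more than $2E$ away from both ends of the string. So the probability is $O(E/s)$, and $t_qE/s=O(1)$.

A marked character is inserted or deleted with probability $1/s$. The moved characters are, apart from the new one, the unmarked characters that immediately precede position $i$. Their expected number is $O(s)$, independently of that event. Creating a block costs $O(\sigma t_u)=O(st_u)$. Thus the expected cost is $O(t_u)$, and the expected number of moves per update is $O(1)$.

Finally, $\del(S,i)$ is an $\access$ followed by an informed deletion. \qed
\end{proof}

\section{Strings over General Alphabets}\label{sec:large}

We now assume $\sigma>F$, so that $\lg\sigma\ge\lg^{1/2-\eta}N$. We can no longer afford a counter for every block and every character. A wavelet tree does not help, because an insertion at one level needs the result of a $\rank$ at the level above.

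Instead, as in~\cite{ghsv07}, we keep an old version $S_0$ of the string in a static structure and record only the changes. As in~\cite{nn14}, colored predecessor search connects the blocks to the lists of the individual characters. The marks, the blocks, the list $L$ and the queues are the same as in Section~\ref{sec:small}. Note that now
\begin{equation}\label{eq:lower-order}
n+(n\lg N)/t_u=o(n\lg\sigma).
\end{equation}

\paragraph{The Static String.} The following is a variant of the structure of Golynski, Munro and Rao~\cite{gmr06}.

\begin{lemma}\label{lem:static}
A string of length $n$ can be stored in $nH_0+o(n\lg\sigma)+O(\sigma\lg N)$ bits, with $\select$ in $O(1)$ time, $\rank$ in $O(\lg\lg N)$ time and $\access$ in $O(t_u)$ time. Given the sorted positions of each character, one character after another, it can be built in $O(n+\sigma)$ time, with $o(n\lg\sigma)+O(\sigma\lg N)$ bits of additional space.
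\end{lemma}

\begin{proof}
We store the positions of each character $\alpha$ in Elias--Fano form~\cite{e74}. This takes $n_\alpha\lg(n/n_\alpha)+O(n_\alpha+\lg N)$ bits, is built in linear time, and supports $\select$ in constant time. For $\rank$ we apply Lemma~\ref{lem:tools}(a) to every $\lceil\lg N\rceil$th position and finish with a binary search.

The concatenation of the position lists is a permutation of $\{1,\dots,n\}$. A bit vector of length $n$ that marks the beginning of each list, together with an array of the characters that occur, lets us evaluate it in constant time. For $\access$ we invert the permutation by Lemma~\ref{lem:tools}(d) with $t=t_u$, and report the character whose list contains the result. The space bounds follow from~(\ref{eq:lower-order}). \qed
\end{proof}

\paragraph{Data Structures.} Let $S_0$, of length $n_0$, be the string at the last rebuilding. We store it by Lemma~\ref{lem:static}. Each block has a \emph{home}, which is the interval of $S_0$ that it occupied at that time. Blocks created since then have empty homes. In block order, the homes partition $S_0$. We find the home that contains a given position of $S_0$ by Lemma~\ref{lem:tools}(a).

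The stored string of a block is a sequence of \emph{pieces} of three kinds:
\begin{itemize}
\item a fragment of the home;
\item a deleted character of the home, which has length $0$ and sign $-1$;
\item an inserted character, which has length $1$ and sign $+1$.
\end{itemize}
The pieces are kept in a balanced tree that records, for each subtree, its length and the number of home positions it covers. They are also kept in the list of Lemma~\ref{lem:tools}(b). A block has $O(s^2)$ pieces.

The list $L_\alpha$ now has an \emph{entry} only for some of the blocks. We maintain the following invariant: \emph{if a block has no entry for $\alpha$, then its copies of $\alpha$ are exactly those of its home.} The weight of an entry is the number of copies of $\alpha$ in its block. Before, between and after the entries, $L_\alpha$ has \emph{gap} elements. The weight of a gap is the number of copies of $\alpha$ in the blocks that it skips. Initially $L_\alpha$ is a single gap.

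An entry for $\alpha$ also keeps the signed pieces of its block that carry the character $\alpha$. They are stored in order, in a balanced tree with subtree sums of the signs. Finally, a \emph{master list}, represented by Lemma~\ref{lem:tools}(c), contains for each block its entries, colored by their characters, followed by the block itself.

\paragraph{Supporting Queries and Updates.}

\begin{lemma}\label{lem:largeops}
Apart from rebuilding, the time bounds of Lemmas~\ref{lem:smallquery} and~\ref{lem:smallupdate} hold for these structures.
\end{lemma}

\begin{proof}
We first describe a procedure $\open(\alpha,e)$, which returns the entry of block $e$ for $\alpha$ and creates it if necessary. It finds the last item of color $\alpha$ before $e$ in the master list. If this item belongs to $e$, we are done. Otherwise it identifies the gap of $L_\alpha$ that covers $e$. By the invariant, $O(1)$ $\rank$ queries on $S_0$ give the number of copies of $\alpha$ in this gap before $e$, and the number in $e$. Two calls to $\divideop$ split the gap into a gap, an entry and a gap. We add the entry to the master list. The time is $O(t_u)$.

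Next consider a stored string. An insertion or an informed deletion splits at most one fragment, adds or removes one signed piece, and updates the tree of one entry. This takes $O(h)$ time. An $\access$ locates a piece and possibly queries $S_0$, in $O(t_u)$ time.

For $\rank_\alpha$ at offset $o$, we locate the piece containing $o$ and the number $u$ of home positions covered up to that point. The result is the number of copies of $\alpha$ among the first $u$ positions of the home, plus the sum of the signs in the tree of the entry up to this piece. This takes $O(h)$ time. A $\select_\alpha$ is a binary search with $\rank_\alpha$, and takes $O(h^2)=O(t_q)$ time.

Updates proceed as in Lemma~\ref{lem:smallupdate}, with two changes. We call $\open(\alpha,e)$ before updating $L_\alpha$ for a block $e$, which preserves the invariant. A new block is added only to $L$ and to the master list. The queries $\access$ and $\rank$ proceed as in Lemma~\ref{lem:smallquery}, where $\rank$ first calls $\open$.

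For $\select_\alpha(S,r)$ we search for $r$ in $L_\alpha$. If we find an entry, we continue as before. Suppose that we find a gap, at offset $r'$. By the invariant, the wanted character is the $r'$th copy of $\alpha$ in $S_0$ after the home of the preceding entry, or from the start of $S_0$ if there is no such entry. We locate it by $\rank$ and $\select$ on $S_0$, find the block $e$ whose home contains it, and call $\open(\alpha,e)$. We then search again, and this time find an entry. \qed
\end{proof}

\paragraph{Rebuilding.} An \emph{event} is an update, a move of a character, or the creation of an entry. Each operation causes $O(1)$ events in expectation, and each event adds $O(1)$ words. We rebuild after the operation in which the number of events reaches $(n_0+\sigma)/t_u$.

\begin{lemma}\label{lem:rebuild}
Rebuilding takes $O(t_u)$ time per event. With high probability the structures occupy $nH_0+o(n\lg\sigma)+O(\sigma\lg N+N^\epsilon)$ bits, also during rebuilding.
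\end{lemma}

\begin{proof}
There are at most $(n_0+\sigma)/t_u+O(s^2)$ events in a period, and there are $O(n_0/s+\lg N)$ blocks at its start. Each event accounts for $O(\lg N)$ bits of space, and for $O(\lg N)$ bits of the difference between the entropies of $S$ and $S_0$. So the space bound between rebuildings follows from Lemma~\ref{lem:static} and~(\ref{eq:lower-order}).

To rebuild, we complete all tickets and scan the pieces. We write one bit vector that marks the surviving positions of $S_0$, and one that marks the positions of $S$ that come from $S_0$. With constant-time $\rank$ and $\select$ on them, we can translate an old position into a new one in constant time. During the scan we also distribute the inserted characters into $\sigma$ lists, in order of position.

Then, for each $\alpha$ in turn, we decode its old position list, translate the surviving positions, merge them with the inserted ones, and pass the result to the construction of Lemma~\ref{lem:static}. The position lists are stored consecutively in pages, and we release old pages as we pass them. Only the list of the current character, which has $O(n+n_0)$ bits, exists in both versions. By our second fact about entropy, any mixture of old and new lists obeys the space bound.

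Finally, we discard the empty blocks, make each other block a single fragment, and reset the lists. The marks are kept. The total time is $O(n_0+\sigma)$, plus $O(t_u)$ per event. \qed
\end{proof}

Together with Section~\ref{sec:small}, this gives our main upper bound.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$ be a constant. In the word RAM model with word size $\Theta(\lg N)$, a string of length $n\le N$ over an alphabet of size $\sigma\le N$ can be represented in $nH_0+o(n\lg\sigma)+O(\sigma\lg N+N^\epsilon)$ bits, with high probability, so that
\begin{itemize}
\item $\ins_\alpha$ and $\del_\alpha$ take $O(\lg^{1/2+\epsilon}N)$ expected amortized time;
\item $\access$, $\rank$, $\select$ and $\del$ take $O(\lg N/\lg\lg N)$ expected amortized time.
\end{itemize}
\end{theorem}

For $n=N^{\Omega(1)}$ and small $\epsilon$, the term $N^\epsilon$ is $o(n)$. In particular:

\begin{corollary}
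A bit vector can be represented in $nH_0+o(n)$ bits with insertions and informed deletions in $O(\lg^{1/2+\epsilon}n)$ time, and the other operations in $O(\lg n/\lg\lg n)$ time, expected and amortized.
\end{corollary}

\section{A Lower Bound for Deletions}\label{sec:lower}

An ordinary deletion changes the number of ones by an amount that only a query can reveal. One might hope to postpone this query and resolve many deletions together at a lower price. We show that this is impossible.

We use the cell-probe model with cells and addresses of $w$ bits, where $\lg n\le w\le\lg^{O(1)}n$. Consider a zero-error randomized structure for bit vectors of length at most $n$. Suppose that, starting from the empty vector, any $m_u$ operations $\ins$ and $\del$ and any $m_q$ operations $\rank$ take at most $m_uc_u+m_qc_q$ probes in expectation. We assume $1\le c_q\le n^{1-\epsilon}$, and that $n$ is large.

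\paragraph{The Hard Sequence.} Let $k=\lceil c_q\rceil$ and $\beta=w^{12}$. Let $G=\beta^d$ be the largest power of $\beta$ with $12kG^2<n$, so that $d=\Omega(\lg n/\lg\lg n)$. Let $\Lambda=4G$.

The bit vector is the concatenation of $k$ \emph{groups}, each of length $(2G+1)\Lambda$. A group encodes bits $z_0,\dots,z_{G-1}$, and we write $Z_x=z_0+\dots+z_x$. For each \emph{slot} $x=0,\dots,G-1$ in turn, the group contains $\Lambda+z_x$ zeros followed by the $\Lambda$ bits $1010\cdots10$. It ends with $\Lambda-Z_{G-1}$ zeros. Since $0\le Z_x\le G$, the following holds within a group, whatever the bits are:
\begin{itemize}
\item offset $2\Lambda x+2G$ lies in the zeros of slot $x$, and offset $2\Lambda G+2G$ lies in the final zeros. So $z_x$ can be changed by one insertion and one deletion of a zero;
\item offset $2\Lambda x+\Lambda+2G$ holds the $(2G-Z_x)$th bit of the alternating part of slot $x$, which equals $Z_x\bmod2$.
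\end{itemize}

We write slots in base $\beta$ with $d$ digits, the most significant first. We build the vector with all $z_x=0$ by insertions, and then run $n+G$ rounds. Round $r$ has three steps.
\begin{enumerate}
\item In every group, assign a fresh random bit to the slot whose digits are the $d$ lowest digits of $r$ in reverse order.
\item Choose a uniformly random slot in every group, and let $J$ be this $k$-tuple. From the last group to the first, delete the bit at offset $2\Lambda x+\Lambda+2G$, where $x$ is the chosen slot. Then ask for the number of ones in the whole vector. We call these operations the \emph{batch} $J$.
\item Put the deleted bits back.
\end{enumerate}
The number of ones before a batch is always the same. So the result of the batch determines
\[
A(J)=\text{the sum modulo 2, over all groups, of $Z_x$ at the chosen slot $x$}.
\]
Let $\tau$ be the expected total number of probes, divided by $n$. Since $G\le n$,
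\begin{equation}\label{eq:tau}
\tau\le c_u+2(4kc_u+c_q)\le k(9c_u+2).
\end{equation}
We will prove that $\tau\ge kd/2$. Since $d\le w$, we may assume that $\tau\le kw$.

\paragraph{Planting the Probes in a Sample.} Choose $r$ uniformly from $\{G+1,\dots,G+n\}$. For each fixed $0\le j\le G$, round $r-j$ makes at most $\tau$ probes in expectation. Let $M$ be the memory just before the batch of round $r$, and let $J$ be that batch. Let $\mathcal P$ consist of $r$, the random bits of the structure, and all our choices before this batch. Then $\mathcal P$ determines $M$, and $J$ is independent of $\mathcal P$.

For any possible batch $J'$, let $R(J')$ be the set of cells that it probes when run on $M$. Let $U_0$ contain each address independently with probability $1/\beta$, and put
\[
U=U_0\cup R(J).
\]
The same set $U$ is used for all scales. We will show that $U$ reveals little about $J$ if the batch is cheap, and that it must reveal half of every digit of $J$.

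Let $J_i$ be the tuple of the $i$th digits of the $k$ chosen slots, and let $J_{<i}=(J_1,\dots,J_{i-1})$. We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information.

\begin{lemma}\label{lem:plant}
$\mathsf I(J;U\mid\mathcal P)\le\tau\lg\beta$.
\end{lemma}

\begin{proof}
The mutual information is at most the expected Kullback--Leibler divergence of the law of $U$, given $J$ and $\mathcal P$, from the law of $U_0$. Both are product measures. They differ only at the addresses in $R(J)$, each of which contributes $\lg\beta$. Finally, $\Ex|R(J)|\le\tau$. \qed
\end{proof}

\begin{lemma}\label{lem:digit}
For every $1\le i\le d$, we have $\mathsf H(J_i\mid J_{<i},U,\mathcal P)\le\frac k2\lg\beta$.
\end{lemma}

\begin{proof}
Call the set of slots of a group that share their first $i$ digits an \emph{$i$-interval}. The last $\beta^i$ rounds, up to and including round $r$, assign exactly one slot in each $i$-interval. Let $X$ be these $k\beta^i$ fresh bits. Let $\mathcal P_i$ consist of $r$, the random bits of the structure, and our choices before these rounds. Then $X$ is uniform and independent of $\mathcal P_i$.

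The prefix $J_{<i}$ selects one $(i-1)$-interval in each group, and this interval contains $\beta$ bits of $X$. Let $Y$ be the $k\beta$ bits selected in this way. We consider the \emph{view}
\[
V=(\mathcal P_i,\ J_{<i},\ U,\ \text{the contents of $M$ on }U).
\]
It is a function of $(J_{<i},U,\mathcal P)$, so it suffices to bound $\mathsf H(J_i\mid V)$.

\emph{The view says little about $Y$.} Let $W$ be the contents of $M$ on $U_0$. Given $\mathcal P_i$ and $U_0$, we can describe $W$ by listing the cells of $U_0$ written during the last $\beta^i$ rounds. Since $U_0$ is independent of the execution, their expected number is at most $\beta^{i-1}\tau$. Hence
\[
\mathsf I(X;W\mid\mathcal P_i,U_0)=O\big(w(\beta^{i-1}\tau+1)\big).
\]
The bits $X_1,X_2,\dots$ of $X$ are independent. So for a fixed index set $K$, the chain rule gives
\[
\mathsf I(X_K;W\mid\mathcal P_i,U_0)\le\sum_{j\in K}\mathsf I(X_j;W\mid\mathcal P_i,U_0,X_1,\dots,X_{j-1}).
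\]
The prefix $J_{<i}$ is independent of $(\mathcal P,U_0)$ and selects each index with probability $\beta^{-(i-1)}$. Averaging over it, we obtain
\[
\mathsf I(Y;W\mid\mathcal P_i,U_0,J_{<i})=O(w(\tau+1)).
\]
The view is determined by $\mathcal P_i$, $U_0$, $J_{<i}$, $W$, and the addresses and contents of the cells in $R(J)$. The last of these has entropy $O(w(\tau+1))$. Since $Y$ is independent of $(\mathcal P_i,U_0,J_{<i})$,
\begin{equation}\label{eq:info}
\mathsf I(Y;V)=O(w(\tau+1))=O(kw^2).
\end{equation}

\emph{Many candidates for $J_i$ would say much about $Y$.} Let $\mathcal J$ be the set of batches $J'$ with $J'_{<i}=J_{<i}$ and $R(J')\subseteq U$. It contains $J$. The view determines $\mathcal J$, and $A(J')$ for every $J'\in\mathcal J$. Indeed, we can simulate $J'$ and give up as soon as it leaves $U$. Every cell read in this simulation has its true content.

Let $y_{j,l}$ be the parity of the first $l$ bits of $Y$ in group $j$, in slot order, with $y_{j,0}=0$. The vector $y=(y_{j,l})_{l\ge1}\in\mathbb F_2^{k\beta}$ is an invertible function of $Y$. For $J'\in\mathcal J$ we have, modulo $2$,
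\[
A(J')=a(J')+\gamma+\sum_{j=1}^k y_{j,l_j(J')}.
\]
Here $a(J')$ comes from the slots that were not assigned in the last $\beta^i$ rounds, and is determined by $\mathcal P_i$ and $J'$. The bit $\gamma$ comes from the bits of $X$ to the left of the selected intervals, and is the same for all $J'\in\mathcal J$. The number $l_j(J')$ is determined by $r$ and $J'$. It equals the $i$th digit of the slot that $J'$ chooses in group $j$, or exceeds that digit by one.

Write the last sum as $\langle v(J'),y\rangle$, where $v(J')\in\mathbb F_2^{k\beta}$ has at most $k$ ones. Let $D$ be the dimension of the span of $\{v(J'):J'\in\mathcal J\}$. Given $V$ and $\gamma$, the vector $y$ satisfies $D$ known independent linear equations. Thus $\mathsf I(Y;V)\ge\Ex D-1$. By~(\ref{eq:info}), for large $n$,
\[
\Ex D+k\le kw^3=k\beta^{1/4}.
\]

A vector in a $D$-dimensional space is determined by a suitable set of $D$ coordinates. So the span contains at most $\sum_{j\le k}\binom Dj\le(e(D+k)/k)^k$ vectors with at most $k$ ones. Each of them determines all the $l_j$, and hence arises from at most $2^k$ values of $J'_i$. Since $J\in\mathcal J$, Jensen's inequality gives
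\[
\mathsf H(J_i\mid V)\le k+k\lg\frac{e(\Ex D+k)}k\le k\lg(2e)+\frac k4\lg\beta\le\frac k2\lg\beta .
\]
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\epsilon>0$ be a constant and $\lg n\le w\le\lg^{O(1)}n$. If a zero-error randomized cell-probe structure for bit vectors of length at most $n$ supports $\rank$ in expected amortized time $n^{1-\epsilon}$, then $\ins$ or $\del$ requires expected amortized time $\Omega(\lg n/\lg\lg n)$.
\end{theorem}

\begin{proof}
By the chain rule and Lemmas~\ref{lem:plant} and~\ref{lem:digit},
\begin{align*}
kd\lg\beta=\mathsf H(J\mid\mathcal P)&=\mathsf I(J;U\mid\mathcal P)+\sum_{i=1}^d\mathsf H(J_i\mid J_{<i},U,\mathcal P)\\
&\le\tau\lg\beta+\frac{kd}2\lg\beta .
\end{align*}
So $\tau\ge kd/2$, and~(\ref{eq:tau}) gives $c_u=\Omega(d)=\Omega(\lg n/\lg\lg n)$. \qed
\end{proof}

Theorem~\ref{thm:lower} shows that the time for $\del$ in Theorem~\ref{thm:main} is optimal, given the time for $\ins$. The query time remains optimal even if only informed deletions are offered. With a single group, our encoding reduces prefix parity to $\access$, and all its updates are insertions and informed deletions of zeros. The bound of Fredman and Saks~\cite{fs89} therefore applies.

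\section{Applications}\label{sec:app}

\paragraph{List Representation.} The identity of a deleted character was needed only to maintain the counts for $\rank$ and $\select$. Without these queries, all updates are fast.

\begin{theorem}\label{thm:list}
A sequence of $n\le N$ machine words can be kept in $O(n+N^\epsilon)$ words, with high probability, so that inserting or deleting at a given position takes $O(\lg^{1/2+\epsilon}N)$ time and accessing a position takes $O(\lg N/\lg\lg N)$ time, expected and amortized.
\end{theorem}

\begin{proof}
We use the structure of Section~\ref{sec:small} without the lists $L_\alpha$, and represent each stored string by a balanced tree with subtree sizes. The proof of Lemma~\ref{lem:smallupdate} then never uses the value of a deleted item. \qed
\end{proof}

\paragraph{Edit Scripts and Inversion Tables.} The whole sequence of Theorem~\ref{thm:list} can be output by completing all tickets and traversing the blocks. Hence the result of $m$ positional insertions and deletions on an initially empty sequence can be computed in $O(m\lg^{1/2+\epsilon}m)$ expected time. Applying the edits one at a time with Dietz's structure takes $O(m\lg m/\lg\lg m)$ time.

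For example, the inversion table of a permutation records, for each value $j$, the number $c_j$ of smaller values that follow it. Inserting $j$ at position $j-c_j$, for $j=1,\dots,n$, recovers the permutation.

\begin{corollary}
A permutation of $n$ elements can be recovered from its inversion table in $O(n\lg^{1/2+\epsilon}n)$ expected time.
\end{corollary}

\section{Concluding Remarks}

The operations on a compressed dynamic string do not all have the same complexity. Queries and ordinary deletions take $\Theta(\lg n/\lg\lg n)$ time, while insertions and informed deletions take only $O(\lg^{1/2+\epsilon}n)$ time, over every alphabet.

Our results have limits. We have not proved that the exponent $1/2$ is optimal. Our upper bounds are randomized and amortized, and an individual query may be slow because it finishes the work of earlier updates. We compress to $H_0$ and not to higher-order entropy. Finally, the speedup applies when updates outnumber queries. It does not accelerate the incremental construction of text indexes in~\cite{hm10}, where every insertion depends on the answer to a $\rank$ query.

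\appendix
\section{Comparison with Previous Results}\label{app}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|c|}
\hline
 & alphabet & queries & $\ins_\alpha$, $\del_\alpha$ & $\del$\\
\hline
Gonz\'alez, Navarro~\cite{gn09} & polylog & $O(\lg n)$ & $O(\lg n)$ & $O(\lg n)$\\
He, Munro~\cite{hm10}; \cite{ns14} & polylog & $O(t)$ & $O(t)$ & $O(t)$\\
Navarro, Nekrich~\cite{nn14}; \cite{mn15} & general & $O(t)$ & $O(t)$ & $O(t)$\\
Theorem~\ref{thm:main} & general & $O(t)$ & $O(\lg^{1/2+\epsilon}n)$ & $O(t)$\\
\hline
Theorem~\ref{thm:lower} & binary & if $\le n^{1-\epsilon}$ & and if $o(t)$ & then $\Omega(t)$\\
\hline
\end{tabular}
\medskip
\caption{Running times, with $t=\lg n/\lg\lg n$. All the upper bounds use at most $nH_0+o(n\lg\sigma)+O(\sigma\lg n)$ bits. The bounds of~\cite{gn09,hm10,ns14} hold in the worst case. Ours are expected and amortized.}
\label{tab}
\end{table}

\end{document}
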